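\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=violet]{hyperref}

\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mpp}{\mathfrak{p}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A short construction of conformally K\"ahler Poincar\'e--Einstein 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu constructed infinite-dimensional families of conformally K\"ahler Poincar\'e--Einstein metrics on complex line bundles over surfaces of positive genus. We give a short, self-contained proof of their theorem. The underlying Toda-type equation is written in a divergence form without first-order terms and is solved by Schauder's fixed point theorem. Positivity of the metric follows from a linear maximum principle, and smoothness along the zero section is read off from a formula.
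\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of Poincar\'e--Einstein metrics in dimension four for boundary data that need not be close to any model.

\begin{definition}
Let $\overline M$ be a compact 4-manifold with boundary and with interior $M$. Let $\xi$ be a smooth function that is positive on $M$ and satisfies $\xi=0$, $d\xi\neq0$ along $\partial M$. A metric $h$ on $M$ is \emph{Poincar\'e--Einstein} if $\Ric_h=-3h$ and $g=\xi^2h$ is the restriction of a smooth Riemannian metric on $\overline M$. Its \emph{conformal infinity} is $[g|_{\partial M}]$.
\end{definition}

The basic existence question, which goes back to Fefferman--Graham \cite{FG}, is the \textbf{fill-in problem}.

\begin{question}
Which conformal 3-manifolds are conformal infinities of Poincar\'e--Einstein metrics?
\end{question}

Graham--Lee \cite{GL} and Lee \cite{Lee} obtained fill-ins by perturbation. Page--Pope \cite{PP} and Calderbank--Singer \cite{CS} found explicit ones with large symmetry groups. Li--Liu \cite{LL} gave a non-perturbative construction that uses only a circle symmetry. Our purpose is to give a simpler proof of their main theorem. The algebraic condition of admissibility is recalled in Definition \ref{def:adm}.

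\begin{theorem}[{\cite[Theorem 1.3]{LL}}]\label{thm:main}
Let $(\Sigma,g^\natural)$ be a closed oriented smooth Riemannian surface of genus at least one, with Euler characteristic $\chi$ and area $\ma$. Let $(n,\chi,k,\ma,\mpp)$ be admissible. Then there is a conformally K\"ahler Poincar\'e--Einstein manifold $(M,h)$, with conformal infinity $[g^\flat]$, such that:
\begin{itemize}
\item $M$ is diffeomorphic to the total space of the degree $n$ complex line bundle over $\Sigma$;
\item $\mathbb S^1$ acts freely and isometrically on $(\partial M,g^\flat)$, every orbit has length $\mpp$, and the quotient is $(\Sigma,g^\natural)$;
\item $2\sqrt6\,\max|\mathscr W_h^+|_h=|2k|^{-3}$, so that $h$ is anti-self-dual exactly when $k=\pm\infty$.
\end{itemize}
\end{theorem}

By uniformization, write $g^\natural=e^\varphi g_\Sigma$, where $g_\Sigma$ has area one and constant curvature $K=2\pi\chi\le0$. Put
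\[
\kappa=k^{-3},\qquad D(\xi)=1+\tfrac{\kappa}{12}\xi^3,
\]
with $\kappa=0$ if $k=\pm\infty$. As in \cite{LL}, we seek $h=\xi^{-2}g$ on a circle bundle over $[0,\frac12)\times\Sigma$, with
\begin{equation}\label{eq:g}
g=W\,d\xi^2+W^{-1}\eta^2+We^wg_\Sigma .
\end{equation}
Here $\eta$ is a constant multiple of a connection form, and $w$, $W$ satisfy the twisted Toda system
\begin{equation}\label{eq:toda}
(e^w)_{\xi\xi}+\Delta w-2K=-\kappa\xi We^w,\qquad W=D^{-1}\bigl(1-\tfrac12\xi w_\xi\bigr).
\end{equation}
This ansatz comes from the work of Derdzi\'nski \cite{Der}, LeBrun \cite{LeB}, Przanowski \cite{Prz} and Tod \cite{Tod97}, \cite[Section 5]{Tod20}. Along the way we also recover the main analytic result of \cite{LL}.

\begin{theorem}[{\cite[Theorem 1.5]{LL}}]\label{thm:pde}
Let the tuple be admissible, let $0<\alpha<1$, and let $\varphi\in C^{2,\alpha}(\Sigma)$ satisfy $\int_\Sigma e^\varphi=\ma$. Then \eqref{eq:toda} has exactly one solution with $w|_{\xi=0}=\varphi$ and
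\[
w-\log(1-2\xi)\in C^{2,\alpha}([0,\tfrac12]\times\Sigma).
\]
The function $w-\log(1-2\xi)$ is smooth on $(0,\frac12]\times\Sigma$, and on $[0,\frac12]\times\Sigma$ if $\varphi$ is smooth.
\end{theorem}

We keep from \cite{LL} the ansatz, the explicit decoupled solution, and the device of lifting the equation to $B^4\times\Sigma$ to remove its degeneracy at $\xi=\frac12$. The four remaining steps are done differently.
\begin{enumerate}
\item \emph{The decoupled solution.} In \cite{LL} a quartic polynomial is shown to be positive case by case. Here one identity covers all cases.
\item \emph{Existence.} The proof in \cite{LL} uses a Fredholm index, a cokernel computation, properness and a covering argument. Here the equation takes the form \eqref{eq:lift}, and it is enough to freeze its coefficients. It is never linearized.
\item \emph{Positivity of $W$.} In \cite{LL} the boundary data are deformed, and the Bochner formula is applied on the Einstein manifolds along the deformation. Here we use only that $We^w$ solves the adjoint of an equation with a maximum principle.
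\item \emph{The zero section.} In \cite{LL} the metric is shown to be Lipschitz there, and regularity theory for Einstein metrics is invoked. Here formula \eqref{eq:smooth} displays it as a smooth tensor.
\end{enumerate}

The closest later work is that of Chang--Liu \cite{CL}, who treat $\kappa=0$ over $\mathbb S^2$, a base not considered here. In \cite[Section 2]{CL} they prove a comparison principle by Kato's inequality. They deduce uniqueness and, by comparing $w$ with its rescalings, a monotonicity that amounts to $W\geq0$. Our Lemma \ref{lem:adj} is a classical duality argument that expresses the same principle. We apply it directly to $We^w$, so we do not need the scaling symmetry, which is lost when $\kappa\ne0$. A maximum principle for an adjoint operator also appears in the cokernel computation of \cite[Section 4.3]{LL}. For versions of the construction with cusps, see \cite{LL2}.

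No result of \cite{LL,LL2,CL} is used below. The analytic input is Schauder's fixed point theorem and the textbook linear theory stated in Section \ref{sec:linear}.

\medskip
{\bf Notations and Conventions}
\begin{itemize}
\item Our $n$ is the $deg$ of \cite{LL}. Our normalization of $g_\Sigma$ differs from the one there, which only shifts $w$ by a constant.
\item A prime denotes $\partial_\xi$. The Laplacian and area form of $g_\Sigma$ are $\Delta$ and $\omega_\Sigma$.
\item We write $d^cf=J\,df$. The operators $d_\Sigma$ and $d^c_\Sigma$ act along $\Sigma$ only, so $d_\Sigma d_\Sigma^cf=(\Delta f)\,\omega_\Sigma$.
\end{itemize}

\section{Einstein metrics with conformally K\"ahler geometry}

The results of this section are known, and we verify them for completeness. Assume $\kappa>-96$, so that $D>0$ on $[0,\frac12]$. Let $w$ be a smooth solution of \eqref{eq:toda} on $[0,\frac12)\times\Sigma$. With $V=e^w$ and $F=We^w$, the system reads
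\begin{equation}\label{eq:VF}
V''+\kappa\xi F=2K-\Delta w,\qquad DF=V-\tfrac12\xi V'.
\end{equation}

\begin{lemma}\label{lem:monopole}
We have $F''+\Delta W=0$. Equivalently, the 2-form
\[
\Theta=F'\omega_\Sigma-d\xi\wedge d^c_\Sigma W
\]
is closed.
\end{lemma}

\begin{proof}
Differentiating the second equation of \eqref{eq:VF} twice gives $DF''+\frac12\xi(\kappa\xi F)'=-\frac12\xi V'''$. Hence
\[
DF''=-\tfrac12\xi(V''+\kappa\xi F)'=\tfrac12\xi\Delta w'=-D\Delta W.
\]
Finally, $d\Theta=(F''+\Delta W)\,d\xi\wedge\omega_\Sigma$.
\end{proof}

\begin{proposition}\label{prop:ansatz}
Suppose $W>0$. Let $\eta$ be a nonzero constant multiple of a connection form on a circle bundle over $(0,\frac12)\times\Sigma$, with $d\eta=\Theta$. Then the metric \eqref{eq:g} is K\"ahler, with K\"ahler form $\omega=d\xi\wedge\eta+F\omega_\Sigma$ and scalar curvature $s_g=\kappa\xi$. Moreover, $h=\xi^{-2}g$ satisfies $\Ric_h=-3h$.
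\end{proposition}

\begin{proof}
\textbf{Step 1: The K\"ahler structure.}
Write $g_\Sigma=e^\sigma|d\tau|^2$ in a holomorphic coordinate $\tau$. Let $J$ be the orthogonal almost complex structure whose $(1,0)$-forms are spanned by $d\tau$ and $Wd\xi+i\eta$. Its fundamental form is $\omega$, and $d\omega=0$ because $d\eta=\Theta$. Also
\[
d(Wd\xi+i\eta)=iF'\omega_\Sigma-d\xi\wedge(d_\Sigma W+i\,d^c_\Sigma W)
\]
is divisible by $d\tau$. So the $(2,0)$-form $\Omega=(Wd\xi+i\eta)\wedge d\tau$ is closed. It follows that $J$ is integrable, $g$ is K\"ahler and $\Omega$ is holomorphic. Since $|\Omega|_g^2$ is a constant multiple of $e^{-w-\sigma}$, the Ricci form is $\rho=K\omega_\Sigma-\frac12dd^cw$.

\medskip\noindent
\textbf{Step 2: The Ricci tensor.}
We have $d^c\xi=W^{-1}\eta$ and $\frac12w'=\xi^{-1}(1-DW)$. Therefore
\[
\tfrac12d^cw=\xi^{-1}d^c\xi-\xi^{-1}D\eta+\tfrac12d_\Sigma^cw,\qquad
\tfrac12d\,d^c_\Sigma w=\tfrac12(\Delta w)\,\omega_\Sigma-\xi^{-1}D\,d\xi\wedge d^c_\Sigma W .
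\]
When these are substituted into $\rho$, the terms containing $d\xi\wedge d_\Sigma^cW$ cancel. This leaves
\[
\rho+\xi^{-1}dd^c\xi=\lambda\,d\xi\wedge\eta+\mu\,\omega_\Sigma,
\]
where
\[
\lambda=\frac1{\xi^2W}+\Bigl(\frac D\xi\Bigr)'=\frac{W^{-1}-1}{\xi^2}+\frac{\kappa\xi}6,\qquad
\mu=K-\frac12\Delta w+\frac{DF'}{\xi}.
\]
By \eqref{eq:VF}, $K-\frac12\Delta w=\frac12(V''+\kappa\xi F)$ and $DF'=\frac12V'-\frac12\xi V''-\frac14\kappa\xi^2F$. Thus
\[
\mu=\frac{V'}{2\xi}+\frac{\kappa\xi}4F=\frac{V-DF}{\xi^2}+\frac{\kappa\xi}4F=\lambda F,
\]
and so $\rho+\xi^{-1}dd^c\xi=\lambda\omega$. The field $J\nabla\xi$ generates the circle action, so it is Killing and $\nabla^2\xi(J\cdot,\cdot)=\frac12dd^c\xi$. We conclude that
\begin{equation}\label{eq:ric}
\Ric_g+2\xi^{-1}\nabla^2\xi=\lambda g .
\end{equation}
From \eqref{eq:g} we have $|d\xi|_g^2=W^{-1}$ and $\Delta_g\xi=V'/F=2\xi^{-1}(W^{-1}-D)$. The trace of \eqref{eq:ric} now gives $s_g=\kappa\xi$. The formula for a conformal change gives
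\[
\Ric_h=\Ric_g+2\xi^{-1}\nabla^2\xi+\bigl(\xi^{-1}\Delta_g\xi-3\xi^{-2}|d\xi|_g^2\bigr)g=-3\xi^{-2}g. \qedhere
\]
\end{proof}

\section{Admissible tuples and the decoupled solution}

Put $Q(\xi)=\ma+n\mpp\xi$. The following is the definition of \cite[Section 3.4]{LL} for $\chi\le0$, written in terms of $\kappa$.

\begin{definition}\label{def:adm}
A tuple $(n,\chi,k,\ma,\mpp)$ with $n\in\mathbb Z$ and $\ma>0$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\mpp=\frac{\pi}{D(\frac12)}=\frac{96\pi}{96+\kappa},\qquad
\Bigl(1-\frac{\kappa}{48}\Bigr)Q(\tfrac12)=-\frac\pi2(n+\chi),
\end{equation}
and one of the following holds:
\begin{itemize}
\item $-96<\kappa<48$ and $n<-\chi\,\frac{96+\kappa}{192-\kappa}$;
\item $48<\kappa<192$ and $n>-\chi\,\frac{96+\kappa}{192-\kappa}$;
\item $\kappa=48$ and $n=-\chi$.
\end{itemize}
\end{definition}

Fix an admissible tuple from now on. Then $D>0$ and $Q>0$ on $[0,\frac12]$. For $Q$ this is clear when $n\ge0$. If $n<0$, we are in the first case and $n+\chi<0$, so $Q(\frac12)>0$ by \eqref{eq:adm}.

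Consider the polynomial
\[
P(\xi)=\ma+2n\mpp\,\xi+K\xi^2-\frac{\kappa\ma}6\xi^3-\frac{\kappa n\mpp}{12}\xi^4 .
\]
It satisfies
\begin{equation}\label{eq:P}
P''+\kappa\xi Q=2K,\qquad DQ=P-\tfrac12\xi P'.
\end{equation}
Thus $(V,F)=(P,Q)$ solves \eqref{eq:VF}. This is the decoupled solution of \cite{LL}, which corresponds to the metrics of \cite{PP}.

\begin{lemma}\label{lem:P}
We have $P=(1-2\xi)\psi$, where $\psi$ is a polynomial that is positive on $[0,\frac12]$.
\end{lemma}

\begin{proof}
By \eqref{eq:adm},
\[
P(\tfrac12)=\Bigl(1-\frac\kappa{48}\Bigr)Q(\tfrac12)+\tfrac12n\mpp D(\tfrac12)+\tfrac12\pi\chi=0 .
\]
By \eqref{eq:P}, $(\xi^{-2}P)'=-2\xi^{-3}DQ<0$ on $(0,\frac12]$. Hence $P>0$ on $(0,\frac12)$ and $P'(\frac12)<0$. Also $P(0)=\ma>0$.
\end{proof}

\section{The Dirichlet boundary value problem}

\subsection{Linear theory}\label{sec:linear}

Let $Y$ be a compact connected Riemannian manifold with nonempty smooth boundary. We use three standard facts. They are stated in \cite{GT} for Euclidean domains and hold on $Y$ with the same proofs.

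\begin{itemize}
\item[(L1)] Let $f\in C^{2,\alpha}(Y)$. Let $A$ be a continuous symmetric endomorphism of $TY$ and $c$ a continuous function, with $\Lambda^{-1}\le A\le\Lambda$ and $-\Lambda\le c\le0$. Then the problem $\divv(A\nabla u)+cu=0$, $u|_{\partial Y}=f$, has a unique weak solution $u\in H^1(Y)$. It satisfies $|u|\le\max_{\partial Y}|f|$ and the energy and De Giorgi--Nash estimates $\|u\|_{H^1}+\|u\|_{C^{0,\delta}}\le C$. The constants $\delta>0$ and $C$ depend only on $Y$, $\Lambda$ and $f$. See \cite[Theorems 8.1, 8.3, 8.29]{GT}.

\item[(L2)] If moreover $A,c\in C^{j,\delta}$ and $f\in C^{j+1,\delta}$ for some $j\geq0$ and $0<\delta<1$, then $u\in C^{j+1,\delta}(Y)$. In the interior this holds without the condition on $f$. See \cite[Corollary 8.36 and Theorems 6.14, 6.17, 6.19]{GT}.

\item[(L3)] Let $E=a^{ij}\nabla_i\nabla_j+b^i\nabla_i+c$ have $C^2$ coefficients on $Y$, with $a$ positive definite and $c\le0$. For every smooth $f\ge0$ there is $\phi\in C^2(Y)$ with $E\phi=-f$ and $\phi|_{\partial Y}=0$, and $\phi\geq0$. See \cite[Theorems 3.5, 6.14]{GT}.
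\end{itemize}

\begin{lemma}\label{lem:adj}
Let $E$ be as in \textup{(L3)}, with formal adjoint $E^*$. Suppose $v\in C^2(Y)$ and $E^*v=0$. If $v\ge0$ on $\partial Y$, then $v\ge0$ on $Y$. If $v>0$ on $\partial Y$, then $v>0$ on $Y$.
\end{lemma}

\begin{proof}
Take $f$ and $\phi$ as in (L3), and let $\nu$ be the outer unit normal. Then $\partial_\nu\phi\le0$, and Green's formula gives
\[
\int_Yfv=-\int_Yv\,E\phi=-\int_{\partial Y}v\,a(\nu,\nu)\,\partial_\nu\phi\ \ge\ 0 .
\]
Since $f\ge0$ is arbitrary, $v\ge0$. For a large constant $C$, the operator $E^*-C$ has negative zeroth-order coefficient, and $(E^*-C)v\le0$. By the strong maximum principle \cite[Theorem 3.5]{GT}, $v$ has no interior zero unless $v\equiv0$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
\textbf{Step 1: A divergence form.}
Since $2D'=\frac12\kappa\xi^2$, the system \eqref{eq:toda} is the single equation $\mathcal L(e^w)+\Delta w=2K$, where
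\[
\mathcal Ly=y''-\frac{2D'}{D}\,y'+\frac{\kappa\xi}D\,y .
\]
By \eqref{eq:P} we have $\mathcal LP=2K$. The product rule then gives
\begin{equation}\label{eq:factor}
\mathcal L(Py)=\frac{D^2}{P}\Bigl(\frac{P^2}{D^2}\,y'\Bigr)'+2Ky .
\end{equation}
Let $B$ be the closed unit ball of $\mathbb R^4$. For $z\in B$ put $r=|z|$ and $\xi=\frac12(1-r^2)$. Then $P=r^2\psi$ and $\partial_\xi=-r^{-1}\partial_r$. By Lemma \ref{lem:P}, $\psi$ and $\beta:=\psi/D^2$ are smooth positive functions on $B$. The first term on the right of \eqref{eq:factor} equals
\[
\beta^{-1}r^{-3}\partial_r\bigl(r^3\beta\psi\,\partial_ry\bigr)=\beta^{-1}\divv_z(\beta\psi\nabla_zy).
\]
Write $e^w=Pe^u$ and $f=\varphi-\log\ma$. Our problem becomes that of finding an $O(4)$-invariant function $u$ on $X=B\times\Sigma$ with
\begin{equation}\label{eq:lift}
\divv_z\bigl(\beta\psi e^u\nabla_zu\bigr)+\beta\Delta u+2K\beta(e^u-1)=0,\qquad u|_{\partial X}=f .
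\end{equation}

\medskip\noindent
\textbf{Step 2: A fixed point.}
Let $\mathcal C\subset C^0(X)$ be the closed convex set of $O(4)$-invariant functions $v$ with $|v|\le\max|f|$. Put $\gamma(t)=\int_0^1e^{st}ds>0$, so that $e^t-1=\gamma(t)t$. For $v\in\mathcal C$, let $Tv$ be the weak solution $u$ of the linear problem
\begin{equation}\label{eq:frozen}
\divv_z\bigl(\beta\psi e^v\nabla_zu\bigr)+\beta\Delta u+2K\beta\gamma(v)\,u=0,\qquad u|_{\partial X}=f .
\end{equation}
Since $\beta$ is constant along $\Sigma$ and $K\le0$, fact (L1) applies with one $\Lambda$ for all $v\in\mathcal C$. By uniqueness, $Tv$ is $O(4)$-invariant. So $T(\mathcal C)\subset\mathcal C$, and $T(\mathcal C)$ is bounded in $H^1\cap C^{0,\delta}$. In particular it is precompact in $C^0(X)$.

Suppose $v_j\to v$ in $\mathcal C$. Every subsequence of $Tv_j$ has a further subsequence that converges uniformly and weakly in $H^1$. The limit solves \eqref{eq:frozen}, so it is $Tv$. Hence $T$ is continuous.

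By Schauder's fixed point theorem \cite[Corollary 11.2]{GT}, there is $u\in\mathcal C$ with $Tu=u$. This is a H\"older continuous weak solution of \eqref{eq:lift}. The coefficients of \eqref{eq:frozen} with $v=u$ are as regular as $u$. Repeated use of (L2) therefore shows that $u$ lies in $C^{2,\alpha}(X)$ and is smooth in the interior. If $\varphi$ is smooth, then $u$ is smooth on all of $X$.

\medskip\noindent
\textbf{Step 3: Return to $\xi$.}
For $r>0$ the change of variable from $r$ to $\xi$ is smooth. At $r=0$ we use the standard fact about even functions \cite{Wh}. The restriction $U(r,x)$ of $u$ to a diameter of $B$ is smooth and even in $r\in(-1,1)$. So is
\[
\partial_\xi U=-r^{-1}U_r=-\int_0^1U_{rr}(sr,x)\,ds .
\]
By induction, all derivatives of $u$ in $(\xi,x)$ extend continuously to $\xi=\frac12$. Thus $w-\log(1-2\xi)=u+\log\psi$ has the stated regularity.

\medskip\noindent
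\textbf{Step 4: Uniqueness.}
Two solutions in the stated class lift to solutions $u_1,u_2\in C^2(X)$ of \eqref{eq:lift}. Put $v=e^{u_1}-e^{u_2}$. Then $u_1-u_2=qv$, where $q=e^{-u_2}/\gamma(u_1-u_2)$ is positive and $C^2$. Subtracting the two equations gives $E^*v=0$, where
\[
E\phi=\divv_z(\beta\psi\nabla_z\phi)+\beta q\,\Delta\phi+2K\beta\phi .
\]
Since $v=0$ on $\partial X$, Lemma \ref{lem:adj} applied to $\pm v$ gives $v=0$.
\end{proof}

\subsection{\texorpdfstring{Positivity of $W$}{Positivity of W}}

From now on $\varphi$ is smooth and $w$ is the solution just found. Put $\ell=\mpp/2\pi$. By \eqref{eq:adm}, $\ell$ is the value of $\xi/D$ at $\xi=\frac12$. Since $w-\log(1-2\xi)$ is smooth on $[0,\frac12]\times\Sigma$, the function $W$ differs from $\xi/((1-2\xi)D)$ by a smooth function. Hence, with $r^2=1-2\xi$,
\begin{equation}\label{eq:pole}
W=\frac{\ell}{r^2}+W_0,\qquad W_0\in C^\infty([0,\tfrac12]\times\Sigma).
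\end{equation}
It follows that $F=(\ell+r^2W_0)\psi e^u$ and $\Theta=F'\omega_\Sigma-d\xi\wedge d^c_\Sigma W_0$ are smooth on $[0,\frac12]\times\Sigma$. It also follows that $F>0$ near $\xi=\frac12$.

\begin{lemma}\label{lem:W}
We have $F>0$ on $[0,\frac12]\times\Sigma$. In particular, $W>0$.
\end{lemma}

\begin{proof}
Choose $\xi_1\in(0,\frac12)$ with $F>0$ for $\xi\ge\xi_1$. At $\xi=0$ we have $F=e^\varphi>0$. Lemma \ref{lem:monopole} says that $F''+\Delta(e^{-w}F)=0$. This is $E^*F=0$ for $E=\partial_\xi^2+e^{-w}\Delta$. Apply Lemma \ref{lem:adj} on $[0,\xi_1]\times\Sigma$.
\end{proof}

\subsection{Regularity of the Einstein metric}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: The degree.}
Put $m(z)=\int_\Sigma(e^u-1)\,\omega_\Sigma$. Integrating \eqref{eq:lift} over $\Sigma$ gives
\[
\divv_z(\beta\psi\nabla_zm)+2K\beta m=0 .
\]
On $\partial B$ we have $m=0$, because $\int_\Sigma e^\varphi\omega_\Sigma=\ma$. By (L1), $m\equiv0$, that is, $\int_\Sigma V\omega_\Sigma=P$. The second equations of \eqref{eq:VF} and \eqref{eq:P} now give $\int_\Sigma F\omega_\Sigma=Q$. Therefore
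\begin{equation}\label{eq:period}
\int_{\{\xi\}\times\Sigma}\Theta=Q'=2\pi\ell n .
\end{equation}

Let $L\to\Sigma$ be a Hermitian line bundle of degree $n$, with unit circle bundle $S$ and closed unit disc bundle $\overline M$. By Lemma \ref{lem:monopole} and \eqref{eq:period}, $\Theta/2\pi\ell$ represents the first Chern class of the circle bundle $[0,\frac12]\times S\to[0,\frac12]\times\Sigma$. So this bundle has a smooth connection form $\theta$, of period $2\pi$ on the fibers, with $d\theta=-\Theta/\ell$. It is determined up to a closed 1-form on the base, and any choice will do. Put $\eta=-\ell\theta$.

Let $r$ now denote the fiber norm on $\overline M$. Then $\xi=\frac12(1-r^2)$ is a smooth defining function for $\partial M=S$, and the complement of the zero section is $[0,\frac12)\times S$. By Lemma \ref{lem:W}, formula \eqref{eq:g} defines a Riemannian metric $g$ on this complement, smooth up to $\partial M$.

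\medskip\noindent
\textbf{Step 2: The zero section.}
Take a unitary trivialization of $L$ over $\mathcal U\subset\Sigma$, with fiber coordinate $\zeta=re^{i\vartheta}$. Then $\theta=d\vartheta+b$, where $b$ is a smooth 1-form on $[0,\frac12]\times\mathcal U$. Since $\xi$ is smooth on $\overline M$, the pullbacks of $b$, $W_0$ and $F$ are smooth across $\zeta=0$. So are
\[
dr^2+r^2\theta^2=|d\zeta+i\zeta b|^2\qquad\text{and}\qquad r^2\theta=\operatorname{Im}(\bar\zeta\,d\zeta)+|\zeta|^2b .
\]
Substituting \eqref{eq:pole} and $d\xi=-r\,dr$ into \eqref{eq:g} gives
\begin{equation}\label{eq:smooth}
g=\ell\,(dr^2+r^2\theta^2)+W_0\,d\xi^2-\frac{\ell W_0}{\ell+r^2W_0}\,(r^2\theta)^2+Fg_\Sigma .
\end{equation}
Every term is smooth across $\zeta=0$. Along $\zeta=0$ the sum is $\ell|d\zeta|^2+Fg_\Sigma$, which is positive definite. Thus $g$ is a smooth Riemannian metric on $\overline M$. The form
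\[
\omega=\tfrac i2\,\ell\,(d\zeta+i\zeta b)\wedge\overline{(d\zeta+i\zeta b)}+F\omega_\Sigma
\]
is smooth as well. By Proposition \ref{prop:ansatz} and continuity, $g$ is K\"ahler with $s_g=\kappa\xi$, and $h=\xi^{-2}g$ satisfies $\Ric_h=-3h$ on all of $M$. So $h$ is a Poincar\'e--Einstein metric on the open disc bundle $M$, which is diffeomorphic to $L$.

\medskip\noindent
\textbf{Step 3: The conformal infinity and the constant $k$.}
At $\xi=0$ we have $W=1$ and $e^wg_\Sigma=g^\natural$. Hence
\[
g^\flat:=g|_{\partial M}=\ell^2(\theta|_{\partial M})^2+g^\natural .
\]
Rotation of the fibers is a free isometric action. Its orbits have length $2\pi\ell=\mpp$, and its quotient is $(\Sigma,g^\natural)$.

On a K\"ahler surface, $\mathscr W_g^+$ has eigenvalues $s_g/6$, $-s_g/12$, $-s_g/12$ \cite{Der}. By conformal invariance,
\[
2\sqrt6\,|\mathscr W^+_h|_h=\xi^2|s_g|=|\kappa|\xi^3 .
\]
The maximum is $|2k|^{-3}$, attained on the zero section.
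\end{proof}

\end{document}
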